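\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\KO}{\mathcal{K}_{(0)}}

\title{Convexity of Complex $L_p$-Intersection Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Ellmeyer and Hofst\"atter, complex $L_p$-intersection bodies of $\Sph^1$-invariant convex bodies are convex for $p\geq -1$ and have pseudo-convex interior for $-2<p<-1$. A short proof of this theorem is given, using nothing beyond Brunn's concavity theorem and elementary convexity. It yields convexity for every non-zero $p>-2$ and thereby answers a question of these authors.
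\end{abstract}

\maketitle

\section{Introduction}

The intersection body of a star body $K\subseteq\RR^n$, introduced by Lutwak~\cite{Lutwak}, records the volumes of the central hyperplane sections of $K$ in a radial function. Here, the radial function of $K$ is $\rho_K(u)=\sup\{\lambda\geq0:\lambda u\in K\}$, and a star body is a compact star-shaped set for which it is positive and continuous. Busemann~\cite{Busemann} proved that origin-symmetric convex bodies have convex intersection bodies. Berck obtained the same conclusion for the $L_p$-intersection bodies $\I_pK$, given for non-zero $p>-1$ by
\begin{align*}
 \rho_{\I_pK}(u)^{-p}=\int_K|\langle x,u\rangle|^p\,dx,\quad u\in\RR^n\setminus\{0\}.
\end{align*}
We write $\KO(\RR^n)$ for the set of convex bodies with the origin in their interior.

\begin{theorem}[\cite{Berck}]\label{thm:Berck}
 For origin-symmetric $K\in\KO(\RR^n)$ and non-zero $p>-1$, the body $\I_pK$ is convex.
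\end{theorem}

In $\CC^n$, the natural symmetry assumption is $\Sph^1$-invariance, meaning that $cK=K$ whenever $|c|=1$. For such $K$, Koldobsky, Paouris and Zymonopoulou~\cite{KPZ} defined the complex intersection body $\I_cK$ by
\begin{align*}
 \pi\rho_{\I_cK}(u)^2=V_{2n-2}(K\cap u^{\perp,\CC}),\quad u\in\Sph^{2n-1},
\end{align*}
where $V_k$ is $k$-dimensional volume and $u^{\perp,\CC}$ is the complex hyperplane orthogonal to $u$. They showed that $\I_cK$ is convex if $K$ is. The corresponding $L_p$-family is due to Ellmeyer and Hofst\"atter~\cite{EH}. Given $C\in\KO(\CC)$, with support function $h_C$, and a non-zero $p>-2$, the \emph{complex $L_p$-intersection body} of a star body $K\subseteq\CC^n$ is defined by
\begin{align*}
 \rho_{\I_{C,p}K}(u)^{-p}=\int_K h_{Cu}(x)^p\,dx=\int_K h_C(x\cdot u)^p\,dx,\quad u\in\CC^n\setminus\{0\},
\end{align*}
where $x\cdot u=\sum_j x_j\overline{u_j}$. The central result of their article reads as follows.

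\begin{theorem}[{\cite[Thm.~B]{EH}}]\label{thm:EH}
 Let $C\in\KO(\CC)$ and let $K\in\KO(\CC^n)$ be $\Sph^1$-invariant. Then $\I_{C,p}K$ is convex for non-zero $p\geq-1$, and its interior is pseudo-convex for $-2<p<-1$.
\end{theorem}

For $p>-1$, the proof in \cite{EH} is a reduction to Theorem~\ref{thm:Berck} by means of embeddings into $L_p$-spaces. For $-2<p<-1$, the Levi condition is checked for smooth bodies, using Brunn--Minkowski inequalities for moments, Fourier transforms and analytic continuation of distributions, and general bodies are reached by approximation. Whether convexity persists below $p=-1$ is left open there.

\medskip

In this article, we give a short proof of Theorem~\ref{thm:EH}, which also settles this question.

\begin{MainTheorem}\label{mthm}
 Let $C\in\KO(\CC)$ and let $K\in\KO(\CC^n)$ be $\Sph^1$-invariant. Then, for every non-zero $p>-2$, the body $\I_{C,p}K$ is convex. In particular, its interior is pseudo-convex.
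\end{MainTheorem}

The proof uses neither Theorem~\ref{thm:Berck} nor any result from \cite{EH} or \cite{KPZ}, and it needs no smoothness or approximation. Its basic tool is Ball's lemma~\cite{Ball} on integrals of log-concave functions along rays, whose short proof is included. The whole range $-2<p<0$ is covered by a single identity,
\begin{align}\label{eq:key}
 \int_K|x\cdot u|^{-q}\,dx=\frac{2q}{2-q}\int_0^\infty r^{q-1}\sigma(ru)^{2-q}\,dr,\quad 0<q<2,
\end{align}
in which $\sigma$ depends only on $K$ and is concave where it is positive. Ball's lemma applies directly to the right-hand side. The range $0<p<1$ is handled by a one-dimensional rearrangement argument.

\medskip

Let us indicate which ideas come from earlier work. The function $\sigma$ is built from the volumes of the complex slabs $\{x\in K:|x\cdot u|\leq1\}$, whose $(-1/2)$-th power is convex in $u$ (Lemma~\ref{lem:slab}). The real analogue of this fact is due to Meyer and Reisner and to Bobkov~\cite{Bobkov}, and was derived from Busemann's theorem by Cordero-Erausquin, Fradelizi, Paouris and Pivovarov, see \cite[Sec.~3.2]{CFPP}. In the same way, Lemma~\ref{lem:slab} amounts to the theorem of \cite{KPZ} for the product of $K$ with a disk, and we prove it by the method of \cite[Sec.~3.1]{CFPP}. Applying Bobkov's extension of Ball's lemma (see \cite[Thm.~3.1]{CFPP}) to the slab volumes themselves only reaches $q\leq1$. The step that removes this restriction is the passage to $\sigma$ in \eqref{eq:key}, which we have not found in the literature.

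For $0<p<1$, the idea of testing convexity in a well-chosen transversal direction is Berck's. It also appears in \cite{EH} and, in a related form, in Langharst's recent extension of Ball's lemma to negative exponents~\cite{Langharst}. Those arguments work with second derivatives. Here the direction comes from a supporting line and the comparison is between finite differences. Finally, pseudo-convexity alone is also accessible through Berndtsson's complex Pr\'ekopa theorem~\cite{Berndtsson}, a much deeper tool that is not used here.

Theorem~\ref{mthm} is proved in Sections~\ref{sec:basic}--\ref{sec:pos}. Section~\ref{sec:limit}, which is independent of them, contains a short proof of the limit theorem for $p\to-2^+$ from \cite{EH}.

\section{Notation and Basic Facts}\label{sec:basic}

In this section, we remove $C$ from the problem and collect the tools. The Euclidean inner product on $\CC^n$ is $\langle x,u\rangle=\Re(x\cdot u)$, and $\DD$ is the closed unit disk. For $n=1$ the bodies in Theorem~\ref{mthm} are disks, so we assume $n\geq2$.

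Until the end of Section~\ref{sec:pos}, we fix an $\Sph^1$-invariant $K\in\KO(\CC^n)$; in particular, $K=-K$. For non-zero $p>-2$, we put $N_p(0)=0$ and
\begin{align*}
 N_p(u)=\left(\int_K|x\cdot u|^p\,dx\right)^{1/p},\quad u\in\CC^n\setminus\{0\}.
\end{align*}
The integral is positive, and it is finite since $|z|^p$ is locally integrable on $\CC$.

Let $\varphi\geq0$ be measurable and positively $p$-homogeneous on $\CC\setminus\{0\}$. Replacing $x$ by $cx$ and averaging over $c\in\Sph^1$ gives
\begin{align*}
 \int_K\varphi(x\cdot u)\,dx=\left(\frac1{2\pi}\int_{\Sph^1}\varphi(c)\,dc\right)N_p(u)^p.
\end{align*}
Taking $\varphi=h_C^p$ and $\varphi(z)=|\Re z|^p$, we find constants $\alpha_{C,p},\beta_p>0$ with
\begin{align}\label{eq:reduction}
 \rho_{\I_{C,p}K}^{-1}=\alpha_{C,p}N_p\quad(p>-2)\qquad\text{and}\qquad\rho_{\I_pK}^{-1}=\beta_pN_p\quad(p>-1).
\end{align}
Thus we have to show that $N_p$ is convex. Incidentally, \eqref{eq:reduction} shows that $\I_{C,p}K$ is a dilate of $\I_pK$ for $p>-1$, which is \cite[Thm.~C]{EH}.

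\medskip

We call $f:\RR^m\to[0,\infty)$ \emph{admissible} if it is log-concave, bounded, of bounded support, and positive near the origin. Such functions are supplied by Brunn's concavity theorem, an immediate consequence of the Brunn--Minkowski inequality (see, e.g., \cite[Sec.~7.1]{Schneider}).

\begin{theorem}[Brunn]\label{thm:Brunn}
 Let $L\in\KO(\RR^d)$ and let $E\subseteq\RR^d$ be a subspace of codimension $k\geq1$. Put $f(x)=V_k(L\cap(x+E^\perp))$, $x\in E$. Then $f^{1/k}$ is concave on the orthogonal projection of $L$ to $E$. In particular, $f$ is admissible.
\end{theorem}

We also use the elementary fact that if $\psi:\RR^m\to(0,\infty]$ is convex, then so is its \emph{perspective} $(y,s)\mapsto s\psi(y/s)$ on $\RR^m\times(0,\infty)$. The next lemma is Ball's~\cite{Ball}. Its proof combines the substitution used in \cite[Thm.~3.1]{CFPP} with the classical parametrization by volume.

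\begin{lemma}\label{lem:Ball}
 Suppose that $f$ is admissible on $\RR^m$ and $q>0$. Then
 \begin{align*}
  M(u)=\left(\int_0^\infty r^{q-1}f(ru)\,dr\right)^{-1/q},\qquad M(0)=0,
 \end{align*}
 is a convex function on $\RR^m$.
\end{lemma}
\begin{proof}
 The function $M$ is positively one-homogeneous, and positive and finite away from the origin. It therefore suffices to show that $M(u)\leq1$ if $u=(1-\lambda)u_0+\lambda u_1$, where $M(u_0)=M(u_1)=1$ and $0<\lambda<1$. Substituting $r=1/s$, we have
 \begin{align*}
  M(y)^{-q}=\int_0^\infty h(y,s)\,ds,\qquad h(y,s)=s^{-q-1}f(y/s).
 \end{align*}
 Here $1/h$ is convex, being the $(q+1)$-th power of the perspective of the convex function $f^{-1/(q+1)}$.

 Each $h(u_j,\cdot)$ is a probability density, supported on a half-line in whose interior it is positive and continuous. Hence the inverse $s_j:(0,1)\to(0,\infty)$ of its distribution function is $C^1$, with $s_j'=1/h(u_j,s_j)$. For $s_\lambda=(1-\lambda)s_0+\lambda s_1$, the convexity of $1/h$ gives $1/h(u,s_\lambda)\leq s_\lambda'$, and so
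 \[
  M(u)^{-q}\geq\int_0^1h(u,s_\lambda(\tau))\,s_\lambda'(\tau)\,d\tau\geq1.\qedhere
 \]
\end{proof}

\section{Convexity for Negative Exponents}\label{sec:neg}

In this section, we establish \eqref{eq:key}. We begin with the slab volumes
\begin{align*}
 S(u)=V_{2n}(\{x\in K:|x\cdot u|\leq1\})>0,\quad u\in\CC^n.
\end{align*}

\begin{lemma}\label{lem:slab}
 The function $S^{-1/2}$ is convex on $\CC^n$.
\end{lemma}
\begin{proof}
 Fix $u\in\CC^n$ and $v\in\Sph^{2n-1}$, and let
 \begin{align*}
  f(a,b)=V_{2n-2}(\{x\in K:x\cdot v=b,\ |x\cdot u+a|\leq1\}),\quad(a,b)\in\RR^2.
 \end{align*}
 This function is admissible by Theorem~\ref{thm:Brunn}, applied to the convex body
 \begin{align*}
  \{(a,b,y)\in\RR^2\times v^{\perp,\CC}:bv+y\in K,\ |(bv+y)\cdot u+a|\leq1\}.
 \end{align*}
 For $t\in\RR$, the set $\{x\in K:|x\cdot(u+tv)|\leq1\}$ is $\Sph^1$-invariant. The volume of its section by $\{x\cdot v=z\}$ thus depends only on $r=|z|$, and equals $f(rt,r)$. Integrating over $z\in\CC$,
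 \begin{align*}
  S(u+tv)=2\pi\int_0^\infty rf(rt,r)\,dr.
 \end{align*}
 By Lemma~\ref{lem:Ball} with $q=2$, the function $t\mapsto S(u+tv)^{-1/2}$ is convex.
\end{proof}

\begin{proposition}\label{prop:neg}
 If $0<q<2$, then $N_{-q}$ is convex.
\end{proposition}
\begin{proof}
 By Lemma~\ref{lem:slab}, the perspective $W(y,s)=sS(y/s)^{-1/2}$ is convex, hence continuous, on $\CC^n\times(0,\infty)$. It is also non-decreasing in $s$. This is clear for $y=0$. For $y\neq0$, put $A(z)=V_{2n-2}(\{x\in K:x\cdot y/|y|=z\})$, so that
 \begin{align}\label{eq:W}
  W(y,s)^{-2}=\frac1{s^2}\int_{|z|\leq s/|y|}A(z)\,dz=\frac1{|y|^2}\int_\DD A\left(\frac{sz}{|y|}\right)dz.
 \end{align}
 As $A$ is even and, by Theorem~\ref{thm:Brunn}, log-concave, it is non-increasing along rays from the origin, which gives the monotonicity.

 The convex set $D=\{(y,s):W(y,s)\leq1\}$ is bounded: $s$ is bounded since $S\leq V_{2n}(K)$, and $y$ is bounded by \eqref{eq:W}, since the sections of $K$ have uniformly bounded volume. Moreover, $(0,s)$ is an interior point of $D$ for small $s>0$. Let
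 \begin{align*}
  \sigma(y)=\sup\{s>0:(y,s)\in D\},\qquad\text{where }\sup\emptyset=0.
 \end{align*}
 Then $\sigma$ is positive and concave on the projection of $D$ to $\CC^n$ and zero elsewhere. Consequently, $\sigma^{2-q}$ is admissible.

 By the monotonicity of $W$, the fiber of $D$ over $y$ is the interval from $0$ to $\sigma(y)$. Using $q<2$ and then substituting $r=ts$, we obtain for $u\neq0$ that
 \begin{align*}
  \frac1{2-q}\int_0^\infty r^{q-1}\sigma(ru)^{2-q}\,dr
  &=\int_0^\infty\!\!\int_0^\infty r^{q-1}s^{1-q}\,\mathbf 1\{W(ru,s)\leq1\}\,ds\,dr\\
  &=\int_0^\infty\!\!\int_0^\infty t^{q-1}s\,\mathbf 1\{s^2\leq S(tu)\}\,ds\,dt\\
  &=\frac12\int_0^\infty t^{q-1}S(tu)\,dt\\
  &=\frac12\int_K\int_0^{1/|x\cdot u|}t^{q-1}\,dt\,dx=\frac1{2q}N_{-q}(u)^{-q}.
 \end{align*}
 This is \eqref{eq:key}, and Lemma~\ref{lem:Ball} for $f=\sigma^{2-q}$ shows that $N_{-q}$ is convex.
\end{proof}

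\section{Positive Exponents and Proof of Theorem~\ref{mthm}}\label{sec:pos}

In this section, we treat $0<p<1$, where only the origin-symmetry of $K$ matters. Indeed, by \eqref{eq:reduction}, $N_p$ is a positive multiple of the continuous function
\begin{align*}
 N(u)=\left(\int_K|\langle x,u\rangle|^p\,dx\right)^{1/p},\quad u\in\RR^{2n}.
\end{align*}
We first prove the midpoint inequality for $N$ in one direction of each plane.

\begin{lemma}\label{lem:mid}
 Suppose that $0<p<1$, that $E\subseteq\RR^{2n}$ is a real two-dimensional subspace, and that $u\in E\setminus\{0\}$. Then there is $w\in E\setminus\RR u$ such that
 \begin{align*}
  N(u+tw)+N(u-tw)\geq2N(u),\quad t\in\RR.
 \end{align*}
\end{lemma}
\begin{proof}
 The function $f(x)=V_{2n-2}(K\cap(x+E^\perp))$ is even and admissible on $E$. Let $M$ be the norm on $E$ obtained from $f$ by Lemma~\ref{lem:Ball} with $q=p+2$. Take a non-zero $e\in E$ orthogonal to $u$, and a line $e+\RR e'$ supporting $\{M\leq M(e)\}$ at $e$. Then the convex function $s\mapsto M(e+se')$ is minimal at $s=0$. The line misses the origin, so $e,e'$ is a basis of $E$, and we may scale $e'$ so that $\langle e',u\rangle=1$. Define $w\in E\setminus\RR u$ by $\langle e,w\rangle=1$ and $\langle e',w\rangle=0$.

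 In the coordinates $x=r(e+se')$, $r,s\in\RR$, we have $\langle x,u+tw\rangle=r(s+t)$ and $dx=\delta|r|\,dr\,ds$, where $\delta=|\det(e,e')|$. Therefore
 \begin{align*}
  N(u+tw)^p=\int_E|\langle x,u+tw\rangle|^pf(x)\,dx=2\delta\int_\RR|s+t|^pM(e+se')^{-p-2}\,ds,
 \end{align*}
 and
 \begin{align*}
  G(t):=N(u+tw)^p+N(u-tw)^p=\int_\RR|s+t|^pg(s)\,ds,
 \end{align*}
 where $g(s)=2\delta\left(M(e+se')^{-p-2}+M(e-se')^{-p-2}\right)$. By the choice of $e'$, this is a non-increasing function of $|s|$. Multiplying out and using that $G$ is even, we get
 \begin{align*}
  2G(t)-2G(0)=\int_\RR\big(|s+t|^p-|s|^p\big)\big(g(s)-g(s+t)\big)\,ds\geq0,
 \end{align*}
 because the two factors never have opposite signs. Since $\tau\mapsto\tau^{1/p}$ is convex and increasing, it follows that
 \[
  \frac{N(u+tw)+N(u-tw)}2\geq\left(\frac{G(t)}2\right)^{1/p}\geq\left(\frac{G(0)}2\right)^{1/p}=N(u).\qedhere
 \]
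\end{proof}

\noindent For a homogeneous function, one such direction at every point is enough.

\begin{proposition}\label{prop:pos}
 If $0<p<1$, then $N_p$ is convex.
\end{proposition}
\begin{proof}
 As $N(\lambda u)=|\lambda|N(u)$ for $\lambda\in\RR$, it suffices to show $N(a+b)\leq N(a)+N(b)$ for $a,b$ spanning a real plane $E$. Let $\ell$ be the linear functional on $E$ that agrees with $N$ at $a$ and $b$, and let $\gamma$ be the maximum of $N/\ell$ on the segment $[a,b]$.

 Assume that $\gamma>1$. Let $u$ be the maximum point closest to $a$, so that $u\neq a,b$, and take $w$ from Lemma~\ref{lem:mid}. For small $t>0$, the vectors $u\pm tw$ are positive multiples of points of $[a,b]$ lying on opposite sides of $u$. Hence $N\leq\gamma\ell$ at both vectors, with strict inequality at one of them, and
 \begin{align*}
  N(u+tw)+N(u-tw)<2\gamma\ell(u)=2N(u).
 \end{align*}
 This contradicts Lemma~\ref{lem:mid}. Thus $\gamma\leq1$, and $N(a+b)\leq\ell(a+b)=N(a)+N(b)$.
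\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm}]
 The function $N_p$ is convex by Proposition~\ref{prop:neg} if $-2<p<0$, by Proposition~\ref{prop:pos} if $0<p<1$, and by the triangle inequality in $L_p(K)$ if $p\geq1$. By \eqref{eq:reduction}, the body $\I_{C,p}K=\{\alpha_{C,p}N_p\leq1\}$ is convex. On its interior, $(1-\alpha_{C,p}N_p)^{-1}$ is continuous and convex, hence plurisubharmonic, and has relatively compact sublevel sets. By definition, the interior is therefore pseudo-convex.
\end{proof}

\section{The Limiting Body}\label{sec:limit}

In this section, we recover \cite[Thm.~A]{EH}, which identifies the endpoint of the family $\I_{C,p}K$, by the standard approximate identity argument. Now $K\subseteq\CC^n$ is any star body, and $K^{\Sph^1}$ is the star body given by $\rho_{K^{\Sph^1}}(u)^{2n-2}=\frac1{2\pi}\int_{\Sph^1}\rho_K(cu)^{2n-2}\,dc$.

\begin{proposition}[\cite{EH}]
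 Let $C\in\KO(\CC)$ and $k=\int_{\Sph^1}h_C(c)^{-2}\,dc$. Then, as $p\to-2^+$, the bodies $\Gamma(p+2)^{1/p}\,\I_{C,p}K$ converge to $\sqrt{\pi k}\,\I_c(K^{\Sph^1})$, in the sense of uniform convergence of radial functions on $\Sph^{2n-1}$.
\end{proposition}
\begin{proof}
 Given $u\in\Sph^{2n-1}$, write the points of the sphere as $v=zu+\sqrt{1-|z|^2}\,w$, with $z\in\DD$ and $w\in\Sph^{2n-1}\cap u^{\perp,\CC}$. Then $dv=(1-|z|^2)^{n-2}\,dw\,dz$, and polar coordinates give $\rho_{\I_{C,p}K}(u)^{-p}=\int_\DD h_C(z)^p\,\Phi(p,u,z)\,dz$, where
 \begin{align*}
  \Phi(p,u,z)=\frac{(1-|z|^2)^{n-2}}{2n+p}\int_{\Sph^{2n-1}\cap u^{\perp,\CC}}\rho_K\big(zu+\sqrt{1-|z|^2}\,w\big)^{2n+p}\,dw.
 \end{align*}
 This function is continuous, hence uniformly continuous, on $[-2,-1]\times\Sph^{2n-1}\times\DD$. For each $0<\varepsilon\leq1$, the measure $\Gamma(p+2)^{-1}h_C(z)^p\,dz$ gives $\varepsilon\DD$ the mass $\varepsilon^{p+2}\,\Gamma(p+3)^{-1}\int_{\Sph^1}h_C(c)^p\,dc$, which tends to $k$. So the mass of $\DD$ tends to $k$ and that of $\DD\setminus\varepsilon\DD$ tends to zero. It follows that, uniformly in $u$,
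 \begin{align*}
  \frac{\rho_{\I_{C,p}K}(u)^{-p}}{\Gamma(p+2)}\to k\,\Phi(-2,u,0)=k\,V_{2n-2}\big(K^{\Sph^1}\cap u^{\perp,\CC}\big)=\pi k\,\rho_{\I_c(K^{\Sph^1})}(u)^2.
 \end{align*}
 The limit is positive and continuous, so uniform convergence is preserved on taking the power $-1/p\to1/2$.
\end{proof}

\end{document}
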